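\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{convention}{Convention}
\newtheorem{remark}{Remark}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\lo}{\underline{\psi}}
\newcommand{\hi}{\overline{\psi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

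\begin{document}
\title{On flocking in the Cucker-Smale model with noise\\ and arbitrary delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Cucker-Smale model with reaction delay and multiplicative noise of Erban,
Ha\v{s}kovec and Sun is considered with the original communication rate
$(1+s^2)^{-\beta}$, $0<\beta\le1/2$. Earlier flocking results require the delay
and the noise to be small. We prove that, if every agent is subject to noise,
then flocking takes place for every delay, every noise strength and every
initial datum. Without noise, flocking is unconditional for $\lambda\tau<\pi/2$
and fails for $\lambda\tau>\pi/2$, where $\lambda$ is the coupling strength and
$\tau$ the delay. For prescribed communication rates, we remove the Lipschitz
and spectral gap assumptions of Erban, Ha\v{s}kovec and Sun, and replace their
critical delay for constant rates by the optimal one.
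\end{abstract}

\textbf{Keywords:} Cucker-Smale system, unconditional flocking, reaction delay,
multiplicative noise, critical delay.

\section{Introduction}
Animals and robots that align their velocities act on information which is
imprecise and slightly out of date. Erban, Ha\v{s}kovec and Sun \cite{EHS}
proposed to describe both effects by the It\^o system
\begin{equation}\label{CS}
\d x_i=v_i\d t,\qquad
\d v_i=\frac{\lambda}{N}\sum_{j=1}^N\wt\psi_{ij}(\wt v_j-\wt v_i)\d t
+\frac{\sigma_i}{N}\sum_{j=1}^N\wt\psi_{ij}(\wt v_j-\wt v_i)\odot\d B_i
\end{equation}
for the positions and velocities $x_i,v_i\in\R^d$ of $N\ge2$ agents. A tilde
denotes evaluation at time $t-\tau$, with $\tau\ge0$. The $B_i$ are independent
$d$-dimensional Brownian motions, $\odot$ is the componentwise product,
$\lambda>0$ and $\sigma_i\in\R$. The rates of Cucker and Smale \cite{CS} are
\begin{equation}\label{rate}
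\psi_{ij}=\psi(|x_i-x_j|),\qquad \psi(s)=(1+s^2)^{-\beta},\qquad\beta\ge0 .
\end{equation}
Without noise and delay, all solutions flock exactly when $\beta\le1/2$
\cite{CS,HL}.

The main theorem of \cite{EHS} concerns prescribed rates whose Laplacian matrix
has Lipschitz constant $L$ and Fiedler number at least $\ell>0$. It gives
alignment of the expected velocities if $\sigma_{\max}^2:=\max_i\sigma_i^2<\lambda$
and $\tau$ is below a critical value depending on $\lambda,\sigma_{\max},L,\ell$.
For constant rates this value is at most
$(1-\sigma_{\max}^2/\lambda)/(\sqrt{12}\,\lambda)$. Improving the condition, and
treating the rates \eqref{rate}, were left open there.

The closest later result is due to Ha, Wang, Wu and Zeng \cite{HWWZ}. They prove
mean square and almost sure flocking for \eqref{CS}--\eqref{rate} when
$\beta<1/2$ (in our normalization) and both $\tau$ and $\sigma_{\max}$ are
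sufficiently small. In the absence of noise, flocking was obtained in
\cite{HM,CHP} for delays that are small in terms of the initial datum. Zong, Li
and Zhang \cite{ZLZ} found an explicit mean square consensus condition on a
fixed graph. Arbitrary delays are known to be admissible when an agent's own
velocity is not delayed \cite{RC}. That model has a maximum principle, which
\eqref{CS} lacks.

In this paper we show that no smallness is needed. For $0<\beta\le1/2$ and
nonzero $\sigma_i$, every solution of \eqref{CS}--\eqref{rate} flocks, however
large $\tau$ and $\sigma_i$ are. The noise is responsible for this: without it,
periodic solutions exist as soon as $\lambda\tau>\pi/2$. We also prove that
$\pi/2$ is the exact threshold of the deterministic model in every dimension,
and we determine the exact region of mean square stability.

Section \ref{sec:model} fixes the notation and treats constant rates.
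Section \ref{sec:flock} contains the flocking theorems and their proofs.
Their optimality is the subject of Section \ref{sec:opt}, and
Section \ref{sec:disc} lists what remains open.

\section{The stochastic Cucker-Smale model with delay}\label{sec:model}
The rates are either given by \eqref{rate}, or \emph{prescribed}, that is,
progressively measurable with $0\le\psi_{ij}=\psi_{ji}\le1$. The initial datum
is a deterministic continuous path $(x,v)$ on $[-\tau,0]$. There is a unique
global solution, and $\sup|v|$ over any bounded time interval has finite moments
of all orders \cite{Mao,EHS,HWWZ}.

For $\xi\in(\R^d)^N$ we write $\xi_{ij}=\xi_i-\xi_j$, and we set
\[
(P\xi)_i=\frac1N\sum_j\xi_{ij},\qquad (A\xi)_i=\frac1N\sum_j\psi_{ij}\xi_{ij},
\qquad \kappa=\frac{N-1}{N}\,\frac{\sigma_{\max}^2}{2\lambda},
\]
\[
w=Pv,\qquad u=Av,\qquad D=\ip{v}{Av},\qquad
H(t)=\int_{t-\tau}^t|u|^2\d s,\qquad \cE=|w|^2+H .
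\]

\begin{convention}
In all proofs $\lambda=1$. This is achieved by using $\lambda t$ as time and
$v/\lambda$ as velocity, which preserves $\lambda\tau$, $\kappa$ and
\eqref{rate}. Then
\[
\d v=-\wt u\d t+\d M,\qquad \d M_i=-\sigma_i\wt u_i\odot\d B_i .
\]
Constants never depend on the initial datum or on stopping times. Our estimates
hold, with the same proofs, for $\mathcal F_0$-measurable data if expectations
are conditioned on $\mathcal F_0$. Hence they can be \emph{restarted} at any
stopping time.
\end{convention}

\begin{defin}
A solution \emph{aligns} if all $v_i(t)$ converge to one random vector, almost
surely and in mean square. It \emph{flocks} if in addition
$\sup_{t\ge0}\max_{i,j}|x_{ij}(t)|<\infty$ almost surely. The system is
\emph{mean square stable} if, for all initial data,
\[
\E\sup_{t\ge0}|w|^2+\E\int_0^\infty D\d t\le C\,\cE(0).
\]
\end{defin}

Alignment implies flocking in the sense of \cite{EHS}, which only asks that
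$\E v_i-\E v_j\to0$.

\subsection{Simplified case with $\psi\equiv1$}
Let $\gamma$ solve $\dot\gamma=-\wt\gamma$ with $\gamma(0)=1$ and $\gamma=0$ for
$t<0$. It decays exponentially if $\tau<\pi/2$ and does not tend to zero
otherwise \cite{Smith}. In the first case
$\int_0^\infty\gamma^2\d t=(1+\sin\tau)/(2\cos\tau)$, by K\"uchler and Mensch
\cite{KM}. Thus $2\kappa\int_0^\infty\gamma^2\d t<1$ is equivalent, in the
original variables, to
\begin{equation}\label{sharp}
\lambda\tau+2\arctan\kappa<\frac\pi2 .
\end{equation}
The next lemma uses the renewal argument of Appleby, Mao and Riedle \cite{AMR}.

\begin{lemma}\label{lem:lin}
Let $\psi\equiv1$, let all $\sigma_i^2$ be equal, and let the initial velocities
be constant in time with $w(0)\ne0$. If \eqref{sharp} fails, then
$m(t)=\E|w(t)|^2$ is not integrable and does not tend to zero.
\end{lemma}
\begin{proof}
Here $u=w$. Variation of constants and the It\^o isometry give
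\[
m(t)=\gamma(t+\tau)^2|w(0)|^2+2\kappa\int_0^t\gamma(t-s)^2m(s-\tau)\d s .
\]
If $\tau\ge\pi/2$, then $\gamma\not\to0$. Also $\gamma\notin L^2$, since
otherwise $\dot\gamma\in L^2$ and $\gamma\to0$. This settles the first case.

If $\tau<\pi/2$, then $2\kappa\int\gamma^2\ge1$. Were the claim false, the
Laplace transform would satisfy $z\hat m(z)\to0$ as $z\downarrow0$. But the
equation gives $\hat m(z)\ge c+(1-Cz)\hat m(z)$ for small $z>0$, with $c>0$.
\end{proof}

\section{Sufficient conditions for flocking}\label{sec:flock}
When \eqref{sharp} fails, a tight group of agents can produce kinetic energy, so
a proof cannot rest on the decay of a quadratic functional. We show instead that
the total production is finite. An active group is dispersed by its own noise
with positive probability, and afterwards it is too weakly coupled to produce
more. The difficulty is to control the influence of distant agents on such a
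group over unbounded times. Our main result is the following.

\begin{theorem}\label{thm:main}
Let the rates be given by \eqref{rate} with $0<\beta\le1/2$. Assume one of:
\begin{enumerate}
\item[(a)] $\sigma_i\ne0$ for all $i$, with $\lambda>0$ and $\tau\ge0$ arbitrary;
\item[(b)] $\sigma_i=0$ for all $i$, and $\lambda\tau<\pi/2$;
\item[(c)] $\lambda\tau+\kappa<1$.
\end{enumerate}
Then every solution of \eqref{CS} flocks, and
\begin{equation}\label{main}
\E\sup_{t\ge0}|w|^2+\E\int_0^\infty D\d t\le C\,(1+\cE(0)),
\end{equation}
where $C$ depends only on $N,d,\lambda,\tau,\beta$ and the $\sigma_i$.
\end{theorem}

For prescribed rates, let $\mu(t)\in[0,1]$ be the smallest eigenvalue of $A(t)$
on the range of $P$. This is the Fiedler number divided by $N$.

\begin{theorem}\label{thm:presc}
Let the rates be prescribed. Assume one of:
\begin{enumerate}
\item[(a)] $\lambda\tau+\kappa<1$;
\item[(b)] condition \eqref{sharp} holds, and $A$ is Lipschitz on $[0,\infty)$
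with $-\alpha_0A\le\dot A\le\alpha_0A$, for a sufficiently small $\alpha_0>0$.
\end{enumerate}
Then the system is mean square stable, and
\begin{equation}\label{decay}
\E\sup_{t\ge0}\Big[\exp\Big(c\int_0^t\mu\d s\Big)|w(t)|^2\Big]\le C\,\cE(0).
\end{equation}
The positive constants $\alpha_0,c,C$ depend only on $\lambda,\tau,\kappa$. If
$\int_0^\infty\mu\d t=\infty$ almost surely, every solution aligns.
\end{theorem}

\begin{remark}
Theorem \ref{thm:presc}(a) contains the main theorem of \cite{EHS}. It applies
whenever $\sigma_{\max}^2<2\lambda$ and
$\lambda\tau<1-\sigma_{\max}^2/(2\lambda)$, with no reference to $L$ or $\ell$.
A condition of this form was obtained in \cite{ZLZ} for a fixed graph. Part (b)
covers all constant rates and, in the notation of \cite{EHS}, all Lipschitz
rates with $L/\ell\le\alpha_0$. Its critical delay
$\lambda^{-1}(\pi/2-2\arctan\kappa)$ is optimal for alignment, by
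Lemma \ref{lem:lin}.
\end{remark}

\subsection{Micro-macro decomposition}
We apply the decomposition into mean and fluctuations to every group
$S\subset\{1,\dots,N\}$ with $|S|\ge2$. For $i\in S$ put
\[
(P_S\xi)_i=\frac1{|S|}\sum_{j\in S}\xi_{ij},\qquad
(A_S\xi)_i=\frac1N\sum_{j\in S}\psi_{ij}\xi_{ij},
\]
and let the other components be zero. Then $P_S$ is an orthogonal projection,
$\ip{\xi}{A_S\xi}=\frac1N\sum_{i<j\in S}\psi_{ij}|\xi_{ij}|^2$, and
$0\le A_S\le P_S$. Moreover,
\begin{equation}\label{basic}
|A_S\xi|^2\le\frac1N\sum_{i<j\in S}\psi_{ij}^2|\xi_{ij}|^2,\qquad
\Big(\min_{i,j\in S}\psi_{ij}\Big)|P_S\xi|^2\le N\ip{\xi}{A_S\xi}.
\end{equation}
The first bound is the Cauchy-Schwarz inequality applied to
$|A_S\xi|^2=\frac1N\sum_{i<j}\psi_{ij}\xi_{ij}\cdot(A_S\xi)_{ij}$. Diameters of
groups and distances between them refer to positions. Define
\[
w^S=P_Sv,\quad u^S=A_Sv,\quad D_S=\ip{v}{A_Sv},\quad U_S=\sum_{i\in S}|u_i|^2,
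\quad H_S=\int_{t-\tau}^tU_S\d s,\quad \cE_S=|w^S|^2+H_S .
\]
The force exerted on $S$ from outside is described by $h^S_i=u_i-u_i^S$ for
$i\in S$, and $h_i^S=0$ otherwise. As is customary for input delays (see e.g.\
\cite{ZLZ}), we use the predictor
\[
y=w-\int_{t-\tau}^tu\d s,\qquad \d y=-u\d t+P\d M .
\]

For the rates \eqref{rate}, let $A_S^{-1}$ be the inverse of $A_S$ on the range
of $P_S$, extended by zero. Put $y^S=A_SA^{-1}y$ and $r^S=y^S-P_Sy$. Since
$A_SA^{-1}u=u^S$, we have
\begin{equation}\label{yS}
\d y^S=(-u^S+b^S)\d t+P_S\d M+\d Z^S,\qquad
\d r^S=(P_Sh^S+b^S)\d t+\d Z^S,
\end{equation}
where $b^S=\frac{\mathrm d}{\mathrm dt}(A_SA^{-1})\,y$ and
$\d Z^S=(A_SA^{-1}-P_S)\d M$. The corrector $r^S$ will absorb terms that are
linear in $h^S$. With $\langle\cdot\rangle$ the total quadratic variation, we
define the \emph{leak} of $S$ and its dissipation by
\[
g_S=|h^S|^2+|\ip{P_Sy}{h^S}|+|r^S|^2+|b^S|+\tfrac{\mathrm d}{\mathrm dt}\langle Z^S\rangle,
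\qquad \cD_S=D_S+H_S+\wt U_S+g_S .
\]
For the whole flock the leak is zero and we drop the index $S$. Only that case
is used for prescribed rates.

Given $S$ and a bounded stopping time $\zeta$, we abbreviate
\[
\sD=\E\int_0^\zeta\cD_S\d t,\qquad \sR=1+\cE_S(0)+\E\int_0^\zeta g_S\d t .
\]
We always assume $\sR<\infty$, in which case $\sD<\infty$.

\begin{lemma}\label{lem:energy}
With $C=C(\tau,\kappa)$,
\[
\E\sup_{t\le\zeta}\cE_S+\sD\le C\Big(\cE_S(0)+\E\int_0^\zeta(|u^S|^2+g_S)\d t\Big).
\]
If $\tau+\kappa<1$, the system is mean square stable.
\end{lemma}
\begin{proof}
We have $\ip{P_Sy}{u^S}\ge D_S-\frac\tau2|u^S|^2-\frac12H_S$ and
$\d\langle P_SM\rangle\le2\kappa\wt U_S\d t$. By It\^o's formula,
\begin{equation}\label{ito}
\tfrac12\d|P_Sy|^2\le\big(-D_S+\tfrac\tau2|u^S|^2+\tfrac12H_S+\kappa\wt U_S+g_S\big)\d t
+\ip{P_Sy}{\d M}.
\end{equation}
Let $I=H_S(0)+\int_0^\zeta U_S\d t$. Then $\sup_{t\le\zeta}H_S\le I$,
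$\int_0^\zeta\wt U_S\d t\le I$ and $\int_0^\zeta H_S\d t\le\tau I$. Also
$U_S\le2|u^S|^2+2g_S$ and $|w^S-P_Sy|^2\le\tau H_S$. By the
Burkholder-Davis-Gundy inequality, the expected supremum of the martingale in
\eqref{ito} is at most $\frac14\E\sup|P_Sy|^2+C\E I$. This gives the first claim.

For the whole flock, \eqref{ito} yields
$\E\int_0^\zeta D\le C\cE(0)+(\tau+\kappa)\E\int_0^\zeta|u|^2$. Since
$|u|^2\le D$, the second claim follows from the first.
\end{proof}

\subsection{Interaction of distant groups}
In this and the next subsection the rates are \eqref{rate} with
$0<\beta\le1/2$. Regard $\psi$ and $\varphi=1/\psi$ as functions on $\R^d$. Then
\begin{equation}\label{kernel}
\varphi(X+Y)\le\varphi(X)+\varphi(Y),\quad |\nabla\varphi|\le1,\quad
|\nabla^2\varphi|\le C\psi,\quad |\nabla\psi|\le\psi^2,\quad|\nabla^2\psi|\le C\psi^3 .
\end{equation}

\begin{lemma}\label{lem:flux}
For every configuration of positions, every $\xi\in(\R^d)^N$ and $i,j\in S$,
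\[
\text{\rm(a)}\quad\psi_{ij}|\xi_{ij}|\le C|A_S\xi|,\qquad\qquad
\text{\rm(b)}\quad\psi_{ij}^{3/2}|\xi_{ij}|\le C\ip{\xi}{A_S^3\xi}^{1/2}.
\]
\end{lemma}
\begin{proof}
(a) Let $e=\xi_{ij}/|\xi_{ij}|$ and $I=\{k\in S:\xi_k\cdot e\ge\xi_i\cdot e\}$. Then
\[
\sum_{k\in I}(A_S\xi)_k\cdot e=\frac1N\sum_{k\in I,\ l\in S\setminus I}\psi_{kl}\,\xi_{kl}\cdot e
\ge\frac1N\psi_{ij}|\xi_{ij}| .
\]

(b) For a group $T\subset S$ put $J=P_T(A_S-A_T)$, so that $A_T=P_TA_S-J$. Let
$\lo$ be the smallest rate within $T$. Let $\hi$ be the largest rate between $T$
and $S\setminus T$, with $\hi=0$ if $T=S$. For $i,j\in T$,
\begin{equation}\label{J}
(J\xi)_{ij}=\frac1N\sum_{k\in S\setminus T}\big[(\psi_{ik}-\psi_{jk})\xi_{ik}+\psi_{jk}\xi_{ij}\big].
\end{equation}
Subadditivity of $\varphi$ gives $|\psi_{ik}-\psi_{jk}|\le\psi_{ik}\psi_{jk}/\psi_{ij}$.
So the $k$-th summand is at most
$\psi_{jk}\psi_{ij}^{-1}(\psi_{ik}|\xi_{ik}|+\psi_{ij}|\xi_{ij}|)$ in norm. The
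summand is antisymmetric in $i,j$, so we may assume $\psi_{jk}\le\psi_{ik}$.
Put $m=\max_{k,l\in S}\psi_{kl}^{3/2}|\xi_{kl}|$. If $\hi\le\lo$, we obtain,
using (a) for the first bound,
\begin{equation}\label{tidal}
|J\xi|\le C\,\hi\,\lo^{-1}|A_S\xi|,\qquad |J\xi|\le C\,\hi^{1/2}\lo^{-1}\,m .
\end{equation}

Let $m$ be attained at a pair with rate $\psi_*$, and let $0<\eps<1$. Start with
$T$ equal to this pair. As long as $\psi_*\hi>\eps^2\lo^2$, add to $T$ an agent
realizing $\hi$. By subadditivity, each addition changes $q=\psi_*/\lo\ge1$ into
at most $q+q^2/\eps^2$. After fewer than $N$ steps we have $\psi_*\le C_\eps\lo$
and $\psi_*\hi\le\eps^2\lo^2$, hence also $\hi\le\lo$. Now (a) for $T$,
\eqref{basic} and \eqref{tidal} give
\[
m\le C\psi_*^{1/2}|A_T\xi|\le C\psi_*^{1/2}\big(|P_TA_S\xi|+|J\xi|\big)
\le C_\eps\ip{\xi}{A_S^3\xi}^{1/2}+C\eps m .
\]
Choose $\eps$ with $C\eps\le1/2$.
\end{proof}

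From now on $\xi=A^{-1}y$, so that $A_S\xi=y^S$. We write $\cI(a)$ for an It\^o
differential whose drift and rate of quadratic variation are both bounded by
$Ca$. Since $|y^S-w^S|^2\le2\tau H_S+2g_S$, we have
$\ip{y^S}{A_Sy^S}\le C\cD_S$. Lemma \ref{lem:flux}(b) and \eqref{kernel} thus
give, for $i,j\in S$,
\begin{equation}\label{edge}
|v_{ij}|\le C\psi_{ij}^{-1/2}\cD_S^{1/2},\qquad
|\xi_{ij}|\le C\psi_{ij}^{-3/2}\cD_S^{1/2},\qquad
|\dot\psi_{ij}|\le\psi_{ij}^2|v_{ij}| .
\end{equation}
In particular $|\dot A_S\xi|\le C\cD_S$. Differentiating $A_S\xi=y^S$, we get
\begin{equation}\label{dxi}
P_S\d\xi=-w^S\d t+A_S^{-1}\d\Theta,\qquad
\d\Theta:=(b^S-\dot A_S\xi)\d t+P_S\d M+\d Z^S=\cI(\cD_S).
\end{equation}

The next lemma says that an isolated subgroup leaks little.

\begin{lemma}\label{lem:leak}
For all $R,\eps>0$ there are $\rho$ and $C'$ with the following property. If
$T\subsetneq S$ is a group with $\diam T\le R$ and
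$\dist(T,S\setminus T)\ge\rho$, then $g_T\le\eps\cD_S+C'g_S$.
\end{lemma}
\begin{proof}
Take $\rho\ge R$ and $J,\lo,\hi$ as above, so that $\lo\ge\psi(R)$ and
$\hi\le\psi(\rho)$. Constants in this proof may depend on $R$, but not on $\rho$.
From the definitions and \eqref{basic},
\[
|h^T|^2\le2g_S+2\hi D_S,\qquad |P_Ty|^2\le C\cD_S .
\]
Next, $y^T=P_Ty^S-J\xi$ and $J=JP_S$. So \eqref{yS} and \eqref{dxi} give
\[
r^T=P_Tr^S-J\xi,\qquad
b^T\d t+\d Z^T=P_T(b^S\d t+\d Z^S)-JA_S^{-1}\d\Theta-\dot J\xi\d t .
\]
By \eqref{tidal} and \eqref{edge}, $\|JA_S^{-1}\|\le C\hi$ and
$|J\xi|^2\le C\hi\,\cD_S$.

The vector $\dot J\xi$ is given by \eqref{J} with $\dot\psi$ in place of $\psi$.
By subadditivity, $\psi\le C\psi_{ik}$ on the segment from $x_{ik}$ to $x_{jk}$.
Hence \eqref{kernel} gives
$|\dot\psi_{ik}-\dot\psi_{jk}|\le C(\psi_{ik}^3|v_{ik}|+\psi_{ik}^2|v_{ij}|)$, and
\eqref{edge} yields $|\dot J\xi|\le C\hi^{1/2}\cD_S$. Altogether,
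\[
g_T\le C\big(g_S+g_S^{1/2}\cD_S^{1/2}+\hi^{1/2}\cD_S\big).
\]
Apply Young's inequality and take $\rho$ large.
\end{proof}

Let $\chi$ denote a smooth, compactly supported map of a Euclidean space into
itself which is the identity near $0$. Then $|\chi(f)|\le C\min(1,|f|)$ and
$|\nabla\chi(f)-\mathrm{Id}|\le C|f|$. We now show that a large change of
distances costs much dissipation.

\begin{lemma}\label{lem:dist}
For all sufficiently large $W$,
\[
\P\Big(\sup_{t\le\zeta}\max_{i,j\in S}|\log\psi_{ij}(t)-\log\psi_{ij}(0)|\ge W\Big)\le C\sD/W .
\]
\end{lemma}
\begin{proof}
Let $f=\psi_{ij}\xi_{ij}$. By \eqref{edge}, \eqref{dxi} and
Lemma \ref{lem:flux}(a), $\d f=-\psi_{ij}v_{ij}\d t+\cI(\cD_S)$. The process
$Y=\log\varphi(x_{ij})+\nabla\varphi(x_{ij})\cdot\chi(f)$ therefore satisfies
\[
\d Y=\big[\psi_{ij}\nabla\varphi\cdot(\mathrm{Id}-\nabla\chi(f))v_{ij}
+v_{ij}\cdot\nabla^2\varphi\,\chi(f)\big]\d t+\cI(\cD_S).
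\]
The bracket is at most $C\psi_{ij}|v_{ij}||f|\le C\cD_S$ in modulus, so
$\d Y=\cI(\cD_S)$. Since $Y+\log\psi_{ij}$ is bounded, the claim follows from
Markov's inequality for the drift and Doob's inequality for the martingale part.
\end{proof}

Let $\mathcal B$ be a closed condition on the state. Its \emph{$W$-intervals}
$[s_k,t_k]$, $k\ge1$, are defined as follows, with $t_0=0$. The time $s_k$ is the
first time $t\ge t_{k-1}$ at which $\mathcal B$ holds. The time $t_k$ is the
first later time at which some $\log\psi_{ij}$, $i,j\in S$, differs by $W$ from
its value at $s_k$. These intervals cover all times at which $\mathcal B$ holds.
Restarting Lemma \ref{lem:dist} at each $s_k$ and summing gives
\begin{equation}\label{count}
\E\,\#\{k:s_k<\zeta\}\le1+C\sD/W .
\end{equation}

Finally, fast encounters account for little of the dissipation. The proof uses a
multiplier of Morawetz type.

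\begin{lemma}\label{lem:fast}
For all $R,\eta>0$ there are $K$ and $C$ such that, for $i,j\in S$,
\[
\E\int_0^\zeta\one_{\{|x_{ij}|\le R,\ |v_{ij}|\ge K\}}|v_{ij}|^2\d t\le\eta\sD+C\sR .
\]
\end{lemma}
\begin{proof}
Let $\eps>0$. Since $\int_0^\infty\psi(s)\d s=\infty$, there is a compactly
supported $C^1$ function $\phi\ge0$ with $\phi(s)=s$ on $[0,R]$ and
$\phi'\ge-\eps\psi$. The field $F(X)=\phi(|X|)X/|X|$ satisfies
$z\cdot\nabla F(X)z\ge(\one_{\{|X|\le R\}}-\eps\psi(X))|z|^2$. Also
$|F(x_{ij})||v_{ij}|\le C_\eps D_S^{1/2}$.

Let $\chi_0:\R^d\to[0,1]$ be smooth, equal to $0$ for $|z|\le1/2$ and to $1$ for
$|z|\ge1$. Put $G(z)=z\chi_0(z/K)$. Then $|\nabla G|\le C\min(1,|z|/K)$ and
$|\nabla^2G|\le C/K$. Since $\d v_{ij}=-\wt u_{ij}\d t+\d M_{ij}$, the drift of
$F(x_{ij})\cdot G(v_{ij})$ is at least
\[
\one_{\{|x_{ij}|\le R,\ |v_{ij}|\ge K\}}|v_{ij}|^2-(N\eps+C_\eps/K)\cD_S .
\]
By Lemma \ref{lem:energy},
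$\E\sup_{t\le\zeta}|F\cdot G|\le C_\eps(\sR+\sD)^{1/2}$. Integrate, choose $\eps$
small and then $K$ large, and use Young's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The proof rests on an induction over groups. The use of separated scales below
is familiar from $N$-body scattering theory \cite{DG}.

\begin{proposition}\label{prop}
Assume (a), or (b) with $\tau>0$. For every group $S$ there is $C$ such that
$\sD\le C\sR$ for all initial data and all bounded stopping times $\zeta$.
\end{proposition}

\begin{proof}
Suppose the claim holds for all groups $T\subsetneq S$. This assumption is void
if $|S|=2$.

\medskip\noindent\emph{Step 1: reduction to a bounded set of states.}
We show that there are $R_*,K_*$ such that, with
$\cK=\{\diam S\le R_*,\ \cE_S\le K_*\}$,
\begin{equation}\label{reduce}
\sD\le C\sR+C\,\E\int_0^\zeta\one_{\cK}|w^S|^2\d t .
\end{equation}
By Lemma \ref{lem:energy}, $\sD\le C_1(\sR+\E\int_0^\zeta|u^S|^2\d t)$. Fix
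$\eta=1/(8C_1)$ and $R_0>0$ with $\psi(R_0)\le\eta$. By \eqref{basic} and
Lemma \ref{lem:fast}, there is $K_0$ such that
\[
\E\int_0^\zeta|u^S|^2\d t\le2\eta\sD+C\sR+\E\int_0^\zeta\Sigma\d t,\qquad
\Sigma=\frac1N\sum_{i<j\in S}\one_{\{|x_{ij}|\le R_0,\ |v_{ij}|\le K_0\}}|v_{ij}|^2 .
\]
Since $\Sigma\le NK_0^2$, we have $\Sigma\le\eta\cD_S$ whenever
$D_S+H_S\ge K_1:=NK_0^2/\eta$. For a group $T\subsetneq S$ let
\[
\mathcal B(T,R,\rho)=\{\diam T\le R,\ \dist(T,S\setminus T)\ge\rho,\ D_S+H_S\le K_1\}.
\]
We claim that for all $R,\eta'>0$ and all sufficiently large $\rho$,
\begin{equation}\label{sub}
\E\int_0^\zeta\one_{\mathcal B(T,R,\rho)}|w^T|^2\d t\le\eta'\sD+C\sR .
\end{equation}

To see this, take $W$ large and $\eps$ small, and define $R'$ by
$\psi(R')=e^{-W}\psi(R)$. Let $\rho',C'$ be given by Lemma \ref{lem:leak} for
$R',\eps$, and let $\psi(\rho)\le e^{-W}\psi(\rho')$. On each $W$-interval of
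$\mathcal B(T,R,\rho)$ we have $\diam T\le R'$ and
$\dist(T,S\setminus T)\ge\rho'$. Hence $g_T\le\eps\cD_S+C'g_S$ there. When
$\mathcal B(T,R,\rho)$ holds, $|w^T|^2\le C_R\cD_T$ and $\cE_T\le C_R$. Apply the
induction hypothesis on each $[s_k,t_k\wedge\zeta]$ and use \eqref{count}. The
left side of \eqref{sub} is then at most
\[
C_R(1+\sD/W)+C_R(\eps\sD+C'\sR),
\]
with $C_R$ independent of $W$ and $\eps$. This proves \eqref{sub}.

Let $n=N(N-1)/2$ and $\eta'=2^{-N}\eta/(n+1)$. For $k=0,\dots,n$ choose
successively $R_{k+1}>2R_k$ so that \eqref{sub} holds with
$(R,\rho)=(R_k,R_{k+1})$ for all $T$. At any time, one of the $n+1$ intervals
$(R_k,R_{k+1})$ contains none of the distances $|x_{ij}|$. For this $k$, the
relation $|x_{ij}|\le R_k$ is an equivalence relation on $S$. Its classes are at
mutual distance at least $R_{k+1}$, and $\Sigma\le\sum_T|w^T|^2$, summed over the
classes with at least two elements.

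Suppose that $D_S+H_S\le K_1$. Then every such class $T\ne S$ satisfies
$\mathcal B(T,R_k,R_{k+1})$. If $S$ is a single class, then $\cK$ holds with
$R_*=R_n$ and $K_*=NK_1/\psi(R_n)$. Consequently
\[
\E\int_0^\zeta|u^S|^2\d t\le4\eta\sD+C\sR+\E\int_0^\zeta\one_\cK|w^S|^2\d t,
\]
and \eqref{reduce} follows from the choice of $\eta$.

\medskip\noindent\emph{Step 2: a virial identity.}
Let $X=P_Sx$ and $\Phi=\frac1N\sum_{i<j\in S}\int_0^{|x_{ij}|}s\psi(s)\d s$. Then
$\dot\Phi=\ip{X}{u^S}$. By \eqref{yS}, $\d\chi(r^S)=P_Sh^S\d t+\cI(g_S)$. So, while
$\diam S\le R$, the process $\Psi=\Phi+\ip{X}{\chi(r^S)}$ is bounded by $C_R$ and
\begin{equation}\label{virial}
\d\Psi=\big[\ip{X}{P_Su}+\ip{w^S}{\chi(r^S)}\big]\d t+\cI(C_Rg_S).
\end{equation}
We use this to bound the last term of \eqref{reduce}, separately in the two cases.

\medskip\noindent\emph{Step 3: case (b).}
We use a frequency domain argument in the spirit of Popov \cite{Popov}. There is
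no noise, and $\ddot X=-P_S\wt u$. Consider a $W$-interval of $\cK$ with
$s_k<\zeta$. Let $a=s_k$, and let $b$ be the last time in $[s_k,t_k\wedge\zeta]$
at which $\cK$ holds.

Since $\cK$ holds at $a$ and $b$, the $H^2$ norms of $X$ on $[a,a+\tau]$ and
$[b,b+\tau]$ are bounded independently of $W$. Extend $X|_{[a,b+\tau]}$ to an
$H^2(\R)$ function, still called $X$, which is cubic on the two adjacent unit
intervals and zero beyond them. Put $f(t)=-\ddot X(t+\tau)$ and
\[
Q=\int_\R\Big(|f|^2-\ip{\dot X}{f}+\frac1\tau\ip{X}{f}\Big)\d t .
\]
The integral outside $[a,b]$ is at most $C$. On $[a,b]$ we have
$f=P_Su=u^S+P_Sh^S$ and $|u^S|^2\le\ip{w^S}{u^S}$. Hence
$|f|^2-\ip{\dot X}{f}\le3|w^S|g_S^{1/2}+g_S$ there. With \eqref{virial} we obtain
\[
Q\le C+C\int_a^b|w^S|g_S^{1/2}\d t+C_W\int_a^bg_S\d t .
\]
On the other hand, Plancherel's theorem gives
\[
Q=\frac1{2\pi}\int_\R m(\omega)\,|\omega\widehat X(\omega)|^2\d\omega,\qquad
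m(\omega)=\omega^2-\omega\sin\omega\tau+\frac{\cos\omega\tau}{\tau}
=\omega^2\big(1-\tau q(\omega\tau)\big),
\]
where $q(s)=(s\sin s-\cos s)/s^2$. Since $q'(s)=(s^2+2)s^{-3}\cos s$, the maximum
of $q$ is $q(\pi/2)=2/\pi$. So $m(\omega)\ge(1-2\tau/\pi)\omega^2$. As
$m(0)=1/\tau$ and $\tau<\pi/2$, it follows that $\inf m>0$.

Therefore $\int_a^b|w^S|^2\d t\le C+C_W\int_a^bg_S\d t$, with $C$ independent of
$W$. Summing with \eqref{count},
\[
\int_0^\zeta\one_\cK|w^S|^2\d t\le C(1+\sD/W)+C_W\sR .
\]
For large $W$, this and \eqref{reduce} give $\sD\le C\sR$.

\medskip\noindent\emph{Step 4: case (a).}
Let $\vartheta=\inf\{t:\int_0^tg_S\d s=1\}\in(0,\infty]$. Call a set of initial
states \emph{good} if there are $\Lambda,p>0$ such that, from each of its states,
\[
\P\Big(\int_0^\vartheta D_S\d t<\Lambda\Big)\ge p .
\]
Finite unions of good sets are good. By restarting, a set is also good in the
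following situation: with probability bounded below, a stopping time
$\theta\le\vartheta$ has $\int_0^\theta D_S\d t$ below a fixed constant, and
either $\theta=\vartheta$ or the state at $\theta$ lies in a fixed good set. We
show in three stages that $\cK$ is good.

\smallskip
(i) \emph{For each $K$ there is $R(K)>R_*$ such that
$\{\cE_S\le K,\ \diam S\ge R(K)\}$ is good.}

Let $\theta$ be the first time at which $\diam S\le R_*$. Before $\theta$ the
condition $\cK$ fails. So \eqref{reduce}, with
$\zeta=\theta\wedge\vartheta\wedge t$ and $t\to\infty$, gives
$\E\int_0^{\theta\wedge\vartheta}\cD_S\d t\le C_K$, independently of the initial
diameter. Apply Lemma \ref{lem:dist} with $W=\log(\psi(R_*)/\psi(R(K)))$. For
large $R(K)$ it gives $\P(\theta<\vartheta)\le1/4$. By Markov's inequality,
$\int_0^\vartheta D_S\d t<4C_K$ with probability at least $1/2$.

\smallskip
(ii) \emph{For each $K$ and $0<\delta\le1$, the set
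$\{\cE_S\le K,\ |w^S|\ge\delta\}$ is good.}

We show that, with positive probability, the noise nearly freezes the
velocities. Let $\eps=\delta/(4\sqrt{Nd})$. Let $m_\alpha$ be the coordinates of
$v_i(t)-v_i(0)$, $i\in S$, and let $\theta'$ be the first time at which some
$|m_\alpha|=\eps$. Up to time $\theta'\wedge\vartheta$ we have
$|w^S|\le\sqrt K+1$ and $U_S\le2|w^S|^2+2g_S$. Hence $\cE_S\le K'$ up to that
time, for a constant $K'=K'(K)\ge K$. Let $R=R(K')$. By (i) we may assume that
initially $\diam S<R$.

Put $t_*=4\sqrt NR/\delta$ and $\theta=\theta'\wedge\vartheta\wedge t_*$. Some
pair in $S$ has $|v_{ij}(0)|\ge\delta/\sqrt N$, and up to time $\theta$ this
relative velocity changes by at most $\delta/(2\sqrt N)$. So if $\theta=t_*$,
then $\diam S\ge R$ at that time, and the state lies in the good set of (i).
Moreover $\int_0^\theta D_S\d t\le K't_*$. It remains to bound $\P(G)$ from
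below, where $G=\{\max_\alpha|m_\alpha(\theta)|<\eps\}$.

By Girsanov's theorem, there is a measure $\mathbb Q$ under which
$B_i(t)+(t/\sigma_i)(1,\dots,1)$, $i\in S$, are independent Brownian motions on
$[0,t_*]$. Under $\mathbb Q$ the $m_\alpha$ are orthogonal local martingales.
Also $\sum_\alpha\langle m_\alpha\rangle_\theta\le\sigma_{\max}^2\int_0^\theta\wt U_S\d t\le V$
for a constant $V=V(K,\delta)$. By It\^o's formula, the process
\[
\exp\Big(\frac{\pi^2}{8\eps^2}\sum_\alpha\langle m_\alpha\rangle\Big)
\prod_\alpha\cos\frac{\pi m_\alpha}{2\eps},
\]
stopped at $\theta$, is a bounded $\mathbb Q$-martingale. It starts at $1$ and
its final value vanishes off $G$. Hence $\mathbb Q(G)\ge\exp(-\pi^2V/(8\eps^2))$.
The Cauchy-Schwarz inequality then gives
$\P(G)\ge\mathbb Q(G)^2\exp(-t_*d\sum_{i\in S}\sigma_i^{-2})$.

\smallskip
(iii) \emph{The set $\cK$ is good.}

Let $K=K_*+2\tau+3$ and $R=R(K)$, and let $\delta\le1$ be chosen below. Let
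$\theta$ be the minimum of $\vartheta$ and the first time at which
$|w^S|\ge\delta$ or $\diam S\ge R$. Then $\cE_S\le K$ on $[0,\theta]$. If
$\theta<\vartheta$, the state at $\theta$ lies in one of the good sets of (i) and
(ii). So it suffices to bound $\E\int_0^\theta D_S\d t$.

Write $\bar y=P_Sy$, so that $\d\bar y=-(u^S+P_Sh^S)\d t+P_S\d M$. The process
\[
\Xi=\Psi+\ip{X}{\bar y}+\tfrac12\ip{\bar y}{A_S^{-1}\bar y}
\]
is bounded on $[0,\theta]$, independently of $\delta$. In its drift, computed
with \eqref{virial}, the terms $\pm\ip{X}{P_Su}$ and $\pm\ip{w^S}{\bar y}$ cancel.
Since $A_S^{-1}\ge P_S$, the It\^o correction of the last summand is at least
$\frac14\min_i\sigma_i^2\,\wt U_S$. Also
$\|\frac{\mathrm d}{\mathrm dt}A_S^{-1}\|\le C|w^S|\le C\delta$ before $\theta$.
The drift of $\Xi$ is therefore at least
\[
c\wt U_S-C\big(\delta|\bar y|^2+(|w^S|+|\bar y|)g_S^{1/2}+g_S\big)
\ge c\wt U_S-C\delta(U_S+H_S)-C\delta^{-1}g_S .
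\]
Here we used $|w^S|^2\le C|u^S|^2\le C(U_S+g_S)$ and
$|\bar y|^2\le2|w^S|^2+2\tau H_S$. The constants do not depend on $\delta$.

For $\theta_1=\theta\wedge t$ we have
\[
\int_0^{\theta_1}\wt U_S\ge\int_0^{\theta_1}U_S-K,\qquad
\int_0^{\theta_1}H_S\le\tau\Big(K+\int_0^{\theta_1}U_S\Big),\qquad
\int_0^{\theta_1}g_S\le1 .
\]
Fix $\delta$ small, take expectations and let $t\to\infty$. This gives
$\E\int_0^\theta U_S\d t\le C$. As $D_S\le|w^S|^2\le C(U_S+g_S)$, (iii) follows.

\smallskip
Let $\Lambda,p$ be the constants of the good set $\cK$. Define successive trials
as follows. A trial starts at the first time, after the end of the previous one,
at which $\cK$ holds. It ends when $\int D_S$ has grown by $\Lambda$ or
$\int g_S$ has grown by $1$. It is a success if $\int D_S$ grows by less than
$\Lambda$, which has conditional probability at least $p$.

A successful trial either never ends or uses one unit of $\int g_S$. So at most
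$1+\int_0^\zeta g_S\d t$ successful trials start before $\zeta$. The expected
number of all trials started before $\zeta$ is then at most $\sR/p$. Since
$|w^S|^2\le CD_S$ on $\cK$, we obtain
$\E\int_0^\zeta\one_\cK|w^S|^2\d t\le C\Lambda\sR/p$. With \eqref{reduce}, this
completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Case (b) with $\tau=0$ is contained in (c). For the whole flock, $g=0$. So
Proposition \ref{prop} and Lemma \ref{lem:energy}, or Lemma \ref{lem:energy}
alone in case (c), give
\[
\E\sup_{t\ge0}\cE+\E\int_0^\infty\cD\d t\le C(1+\cE(0)).
\]
This contains \eqref{main}. Letting $\zeta\to\infty$ and then $W\to\infty$ in
Lemma \ref{lem:dist}, we see that $\inf_t\psi_{ij}(t)>0$ almost surely. So the
distances are bounded, and $\int_0^\infty|w|^2\d t<\infty$ by \eqref{basic}.

The martingale $M$ is bounded in $L^2$, so it converges almost surely and in mean
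square. The same holds for the mean velocity, whose differential is
$N^{-1}\sum_i\d M_i$. As $u\in L^2(0,\infty)$ and $\d w=-\wt u\d t+P\d M$, the path
$w$ is uniformly continuous. Hence $w\to0$ almost surely. By \eqref{main} and
dominated convergence, also $\E|w|^2\to0$.
\end{proof}

\subsection{Lyapunov functional}
We use a Lyapunov-Krasovskii functional of complete type \cite{KZ}. Its kernel is
a multiple of the covariance function computed in \cite{KM}, evaluated at the
matrix $A(t)$.

\begin{lemma}\label{lem:lyap}
Assume \eqref{sharp}. Let $A$ be locally Lipschitz on $[0,\infty)$ with
$-\alpha A\le\dot A\le\alpha A$, where $\alpha\ge0$ is continuous and adapted.
Then there is a process $\cL$ such that
\[
c(D+H)\le\cL\le C(D+H),\qquad
\d\cL\le(-c|u|^2+C\alpha\cL)\d t+\d(\text{local martingale}).
\]
The constants depend only on $\tau$ and $\kappa$.
\end{lemma}
\begin{proof}
For $z\in[0,1]$ and $s\in[0,\tau]$ let
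\[
k_z(s)=\frac{z\,(\cos zs+\sin z(\tau-s))}{2\cos z\tau}.
\]
Then $k_z(\tau)=z/2$, $k_z'(s)=-zk_z(\tau-s)$ and $z/2\le k_z(0)\le k_1(0)$.
Condition \eqref{sharp} says that $\nu:=2\kappa k_1(0)<1$. Define
\begin{align*}
\mathcal V={}&\ip{w}{k_A(0)w}-2\int_0^\tau\ip{w}{k_A(\tau-s)u(t-s)}\d s\\
&+\int_0^\tau\!\!\int_0^\tau\ip{u(t-s)}{k_A(|s-s'|)u(t-s')}\d s\d s' .
\end{align*}
If $A$ is frozen and the noise is omitted, the terms containing $\wt u$ cancel on
differentiation. Since $u=Aw$, what remains is
\[
\dot{\mathcal V}=-2\ip{w}{k_A(\tau)u}
+2\int_0^\tau\ip{w}{[k_A'(\tau-s)+Ak_A(s)]u(t-s)}\d s=-|u|^2 .
\]
This frozen system, started from any $w$ and any history of $u$, decays in each
eigenspace of $A$ with positive eigenvalue, because $\tau<\pi/2$. So $\mathcal V$
equals $\int_0^\infty|u|^2$ along it. In particular, $\mathcal V$ is a
nonnegative quadratic form of $w$ and the history of $u$. Hence
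\[
D/2\le\mathcal V(w,0)\le2\mathcal V(w,u)+2\mathcal V(0,u)\le2\mathcal V+CH .
\]

Next, $k_z(s)=\sum_{n\ge1}c_n(s)z^n$ with $\sum_nn\sup_s|c_n(s)|<\infty$, since
$k_z$ is holomorphic for $|z|\tau<\pi/2$. For all vectors $a,b$ and $n\ge1$,
\[
|\ip{a}{A^nb}|\le|A^{1/2}a||A^{1/2}b|,\qquad
|\ip{a}{\tfrac{\mathrm d}{\mathrm dt}(A^n)b}|\le n\alpha|A^{1/2}a||A^{1/2}b| .
\]
Thus $\mathcal V\le C(D+H)$, and the variation of $A$ adds at most $C\alpha(D+H)$
to the drift. The It\^o correction is at most $\nu|\wt u|^2$. Since
$\dot H=|u|^2-|\wt u|^2$, the process $\cL=\mathcal V+\frac{1+\nu}2H$ has the
stated properties.
\end{proof}

\subsection{Proof of Theorem \ref{thm:presc}}
Stability in case (a) is part of Lemma \ref{lem:energy}. In case (b),
Lemmas \ref{lem:lyap} and \ref{lem:energy} give
\[
c\,\E\int_0^t|u|^2\d s\le C\cE(0)+C\alpha_0\Big(\cE(0)+\E\int_0^t|u|^2\d s\Big).
\]
For small $\alpha_0$ this bounds $\E\int_0^\infty|u|^2\d t$ by $C\cE(0)$. So in
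both cases, by Lemma \ref{lem:energy},
\[
\E\sup_{t\ge0}\cE+\E\int_0^\infty\cD\d t\le C_1\cE(0).
\]

We deduce \eqref{decay} by Datko's argument \cite{Datko}, in a random clock. Let
$\theta_r=\inf\{t:\int_0^t\mu\d s\ge r\}$ and
$f(r)=\E[\sup_{t\ge\theta_r}\cE;\ \theta_r<\infty]$. For $r'\in[r,r+h]$,
restarting gives
$f(r+h)\le f(r')\le C_1\E[\cE(\theta_{r'});\ \theta_{r'}<\infty]$. Integrate over
$r'$ and use $\mu\cE\le\cD$ to get
\[
hf(r+h)\le C_1\E\int_{\theta_r}^\infty\mu\cE\d t\le C_1^2f(r).
\]
With $h=4C_1^2$ we have $f(nh)\le4^{-n}f(0)$. The left side of \eqref{decay},
with $c=h^{-1}\log2$, is then at most
$\sum_{n\ge0}2^{n+1}f(nh)\le4C_1\cE(0)$.

If $\int_0^\infty\mu\d t=\infty$ almost surely, then $w\to0$ almost surely, and
in mean square by dominated convergence. The mean velocity is a martingale
bounded in $L^2$, so the solution aligns. \qed

\section{Optimality of the conditions}\label{sec:opt}
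\begin{theorem}\label{thm:opt}
Let the rates be given by \eqref{rate}.
\begin{enumerate}
\item[(a)] If $\beta>1/2$, then for all $\lambda,\tau,\sigma_i$ some solution
does not flock.
\item[(b)] If $0<\beta\le1/2$, all $\sigma_i=0$ and $\lambda\tau>\pi/2$, then
some solution has nonconstant periodic relative velocities.
\item[(c)] If $0\le\beta\le1/2$ and all $\sigma_i^2$ are equal, then the system
is mean square stable if and only if \eqref{sharp} holds. For $\beta=0$,
\eqref{sharp} is also equivalent to flocking of all solutions.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $e\in\R^d$ be a unit vector.

(a) Take $v_i(t)=ie$ and $x_i(t)=i(R+t)e$ on $[-\tau,0]$, with $R>\tau+1$. Let
$\theta$ be the first time at which $|v-v(0)|=1/4$. Up to $\theta$ we have
$|u(t)|\le C(R+t)^{-2\beta}$. Hence
$\E|v(\theta\wedge t)-v(0)|^2\le C(R-\tau)^{2-4\beta}$ for all $t$. For large $R$
this gives $\P(\theta=\infty)>0$, and on that event the velocities stay apart.

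(b) We use the construction of Kaplan and Yorke \cite{KY}. Let $x_2=\dots=x_N$
and $x_1-x_2=Xe$. The system reduces to $\ddot X=-\psi(\wt X)\dot{\wt X}$. This is
solved by every solution of $\dot X=-F(\wt X)$, where $F(s)=\int_0^s\psi$.

The nontrivial orbits of the Hamiltonian system $\dot X=-F(Y)$, $\dot Y=F(X)$ are
closed and invariant under rotation by a right angle. So an orbit of period
$4\tau$ has $Y=\wt X$. The period depends continuously on the orbit. It tends to
$2\pi$ for small orbits, and to infinity for large ones because $F(s)=o(|s|)$.
Thus the value $4\tau>2\pi$ is attained.

(c) For $\beta=0$, use Lemma \ref{lem:lin} and Theorem \ref{thm:presc}(b). Here
$\mu=1$, so \eqref{decay} also bounds the distances.

Let $\beta>0$ and assume \eqref{sharp}. Then case (a) or (b) of
Theorem \ref{thm:main} applies. By Lemma \ref{lem:flux}(a) and \eqref{kernel},
$|\dot\psi_{ij}|\le C|u|\psi_{ij}$. So Lemma \ref{lem:lyap} applies with
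$\alpha=C|u|$. By Young's inequality, the drift of $\cL$ is at most
$-\frac c2|u|^2+C\cD\cL$.

Let $\theta=\inf\{t:\int_0^t\cD\d s=1\}$. Applying It\^o's formula to
$\cL\exp(-C\int_0^t\cD\d s)$ gives $\E\int_0^\theta|u|^2\d t\le C\cE(0)$.
Lemma \ref{lem:energy} then yields
\[
\E\sup_{t\le\theta}\cE+\E\int_0^\theta\cD\d t+\P(\theta<\infty)\le C\cE(0).
\]
Restarting \eqref{main} at $\theta$ proves mean square stability.

Conversely, take the data $v=\eps v^0$, $x=\eps tv^0$ on $[-\tau,0]$, with
$Pv^0\ne0$. Then $(x,v)/\eps$ solves \eqref{CS} with rate function
$\psi(\eps\,\cdot)$. Its moments are bounded uniformly in $\eps$ on bounded time
intervals, and $0\le1-\psi(\eps s)\le\eps s$. By Gronwall's lemma, $v/\eps$
converges in mean square on bounded intervals, as $\eps\to0$, to the solution
with $\psi\equiv1$. Mean square stability therefore makes the function $m$ of
Lemma \ref{lem:lin} integrable, which forces \eqref{sharp}.
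\end{proof}

\section{Discussion}\label{sec:disc}
We have shown that, when all agents are subject to noise and $\beta>0$,
unconditional flocking holds for \eqref{CS}--\eqref{rate} exactly when
$\beta\le1/2$. Neither the delay nor the noise strength enters this criterion.
For equal noise strengths they determine, through \eqref{sharp}, whether the
flock is mean square stable. For $0<\beta\le1/2$, this is the question of whether
the constant $1$ can be removed from \eqref{main}. Without noise, the delay
threshold for unconditional flocking is $\lambda\tau=\pi/2$.

The constant in \eqref{main} is not explicit and may be very large. So
Theorem \ref{thm:main} does not conflict with the simulations in \cite{EHS},
where no flocking is seen by time $30$ for large $\tau$ or $\sigma_i$. The
theorem gives neither a convergence rate nor moment bounds for the positions.
For small delay and noise, both are available from \cite{HWWZ}, uniformly in $N$.

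Three cases are not settled here. The first is the borderline
$\lambda\tau=\pi/2$ without noise. The second is a flock in which only some
agents are subject to noise, which we cover only when $\lambda\tau+\kappa<1$. The
third is the optimal delay for prescribed rates that vary arbitrarily fast. There
\eqref{sharp} cannot suffice: for two agents without noise, Myshkis' classical
example gives periodic solutions at $\lambda\tau=3/2$ (see \cite{Yorke}). So the
best deterministic bound on $\lambda\tau$ in Theorem \ref{thm:presc}(a) lies
between $1$ and $3/2$.

\end{document}
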